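\documentclass[12pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\aut}{\operatorname{Aut}}

\title[Outer automorphisms of free wreath products]{Prescribing outer automorphism groups with free wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof that every finitely presented group $Q$ is the outer automorphism group of a finitely presented group, which is residually finite if $Q$ is. This contains a theorem of Logan, who obtained the result up to finite index for groups with Serre's property FA.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
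By a theorem of Matumoto \cite{Mat}, every group is an outer automorphism group. Bumagin--Wise showed that every countable group is the outer automorphism group of a finitely generated group \cite{BW}, and Logan later achieved this with HNN-extensions of a fixed triangle group \cite{LogHNN}. Less is known when the realising group must be finitely presented. Logan posed the following problem \cite[Question 4.2]{LogBW}.

\begin{question}[Logan]
\label{q:Logan}
Is each finitely presented group isomorphic to $\out(G)$ for some finitely presented, residually finite group $G$?
\end{question}

The closest earlier result to ours is \cite[Theorem 1.1]{LogBJ}. It says that a finitely presented group $Q$ with Serre's property FA is a finite-index subgroup of $\out(G_Q)$ for some finitely presented group $G_Q$, which may be taken residually finite when $Q$ is. We give a simpler proof of this theorem. The proof does not use property FA and it gives index one, so it also answers Question~\ref{q:Logan} for residually finite groups.

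\begin{theorem}
\label{thm:main}
For every finitely presented group $Q$ there is a finitely presented group $G_Q$ with $\out(G_Q)\cong Q$. If $Q$ is residually finite then so is $G_Q$.
\end{theorem}

Logan's proof forms an HNN-extension of a hyperbolic group supplied by the Belegradek--Osin version of Rips' construction \cite{BO}. It then uses the finiteness of the outer automorphism group of a hyperbolic group with property FA (see \cite{Lev}), and the work of Bass--Jiang \cite{BJ} and Pettet \cite{Pet} on automorphisms of graphs of groups. Residual finiteness is deduced from \cite[Proposition 2.2]{LogBW}, which requires the hyperbolic base group to be residually finite. None of these results is used here.

\p{The construction}
We take a free product $H$ of two finite cyclic groups and write down an action of $Q\times H$ on a set $X$. Our group is $W\rtimes(Q\times H)$, where $W$ is the free product of groups of order two indexed by $X$. The action has two orbits. One is a copy of $Q$, and its right translations supply the required outer automorphisms. The other orbit excludes all further ones. The main step is to follow the first letter of the image of each $x\in X$ under an automorphism; this turns the computation of $\out(G_Q)$ into a question about equivariant maps $X\rightarrow X$.

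\p{Results used}
We rely on three classical facts. Actions on trees are without inversions, and an element is \emph{elliptic} if it fixes a vertex.
\begin{enumerate}
\item[(F1)] The normal form theorem for free products, with two of its consequences: elements of finite order are conjugate into a factor, and $A\cap gAg^{-1}=1$ if $A$ is a factor and $g\notin A$ \cite[Section IV.1]{LS}.
\item[(F2)] If a finitely generated group acts on a tree and all its elements are elliptic, then it fixes a vertex \cite[Section I.6.5]{Ser}.
\item[(F3)] A free product of residually finite groups is residually finite \cite{Gru}.
\end{enumerate}

\p{Related ideas}
Our groups are graph-wreath products, in the sense of Kropholler--Martino \cite{KM}, over graphs with no edges. The automorphisms realising $Q$ are twists of a graph of groups, as in \cite{BJ, Lev}, and they play the role of the automorphisms of Ate\c{s}--Logan--Pride in \cite[Proposition 2.1]{LogBJ}. Our action encodes a surjection onto $Q$ from a finite-index subgroup of a group with few automorphisms, a device used in \cite{LogBW}. Encoding a group in a split extension of free groups goes back to Miller \cite{Mil}, and Lemma~\ref{lem:firstletter} is a cancellation argument in the style of Nielsen. Right-angled Coxeter groups were recently used for a different realisation problem by Paolini--Rabideau \cite{PR}.

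\p{Outline of the paper}
Section~\ref{sec:construction} constructs the group. Section~\ref{sec:standard} shows that, up to inner automorphisms, every automorphism respects the construction. Section~\ref{sec:description} computes the outer automorphism group, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{A free wreath product}
\label{sec:construction}
In Sections~\ref{sec:construction}--\ref{sec:description} we fix a finitely generated group $Q$ with at least three elements. Choose generators $q_1,\ldots,q_n$ of $Q$ with $n\geq2$ even, allowing repetitions. Put $m=3n+3$, which is odd, and let
\[
H=\langle a, b; a^m, b^3\rangle\cong C_m\ast C_3,\qquad P=Q\times H,\qquad I=\mathbb{Z}/m\mathbb{Z}.
\]
Groups act on the left, and maps are composed from right to left.

\p{The action}
Split $I\setminus\{0,1,-2\}$ into $n$ ordered triples $(i_r,j_r,k_r)$, $1\leq r\leq n$. Let
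\[
X=X_I\sqcup X_\infty,\qquad\text{where } X_I=Q\times I\text{ and } X_\infty=Q\times\{\infty\}.
\]
The group $Q$ acts freely on $X$ by left multiplication in the first coordinate. Let $H$ fix $X_\infty$ pointwise. On $X_I$, let $a$ act by $(q,i)\mapsto(q,i+1)$, and let $b$ act as the product of the disjoint $3$-cycles
\[
(q,i_r)\mapsto(qq_r,j_r)\mapsto(q,k_r)\mapsto(q,i_r)\qquad(q\in Q,\ 1\leq r\leq n).
\]
These permutations commute with $Q$, so $P$ acts on $X$. Also, $H$ acts on the set $I\cup\{\infty\}$ of $Q$-orbits, where its only fixed point is $\infty$.

Note that \emph{$H$ is transitive on $X_I$}. Indeed, an $H$-orbit in $X_I$ is invariant under $a$, so has the form $S\times I$. It is invariant under $b^{\pm1}$, so $Sq_r=S$ for all $r$, and hence $S=Q$.

\p{The group}
Let $W=\langle X; x^2\ (x\in X)\rangle$. Each element of $W$ is represented by a unique \emph{reduced} word in $X$, that is, one in which adjacent letters are distinct. Define
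\[
G=W\rtimes P,\qquad\text{where } pxp^{-1}=p\cdot x\text{ for } p\in P,\ x\in X.
\]
Put $N=W\rtimes Q$, so that $G=N\rtimes H$. Eliminating the generators $(q,i)=q(1,i)q^{-1}$, $q\neq1$, from the natural presentation of $N$ gives
\begin{equation}
\label{eq:N}
N\cong Q\ast\underbrace{C_2\ast\cdots\ast C_2}_{m+1}.
\end{equation}
In particular, $N$ is finitely generated.

\p{Automorphisms of \boldmath{$H$}}
The first part of the next lemma is classical. The second part is the reason for choosing the set $\{0,1,-2\}$.

\begin{lemma}
\label{lem:H}
Let $\beta\in\aut(H)$.
\begin{enumerate}
\item After composing $\beta$ with an inner automorphism, $\beta(a)=a^u$ with $u$ a unit modulo $m$, and $\beta(b)=b^{\pm1}$.
\item Suppose that $\beta$ has this form, and that $\sigma\colon I\rightarrow I$ satisfies $\sigma(h\cdot i)=\beta(h)\cdot\sigma(i)$ for all $h\in H$, $i\in I$. Then $\beta$ and $\sigma$ are identity maps.
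\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\beta(a)$ has order $m>3$, by (F1) we may assume that it generates $\langle a\rangle$. As $H$ is not the normal closure of $a$, (F1) then gives $\beta(b)=gb^{\pm1}g^{-1}$. Discarding a final power of $b$ from $g$, and conjugating by a power of $a$, we may assume that either $g=1$ or the normal form of $g$ starts in $\langle b\rangle$ and ends in $\langle a\rangle$. In the latter case, each alternating product of non-trivial elements of $\langle a\rangle$ and $g\langle b\rangle g^{-1}$ is in normal form as written, so $b\notin\beta(H)$. Hence $g=1$.

(2) Taking $h=a$ gives $\sigma(i)=ui+\sigma(0)$. So $\sigma$ is bijective and preserves congruence modulo $3$. Taking $h=b$ shows that $\sigma$ permutes the fixed points $0,1,-2$ of $b$. Of these, only $1$ and $-2$ are congruent modulo $3$, so $\sigma(0)=0$ and $\{u,-2u\}=\{1,-2\}$. If $u=-2$ then $4=1$ in $I$, which is false. So $u=1$ and $\sigma$ is the identity. Thus $\beta(b)$ acts on $I$ as $b$ does, which excludes $\beta(b)=b^{-1}$.
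\end{proof}

\section{Standard automorphisms versus $\out(G)$}
\label{sec:standard}
Call $\psi\in\aut(G)$ \emph{standard} if $\psi(Q)=Q$, $\psi(P)=P$ and $\psi(W)=W$. In this section we show that standard automorphisms account for the whole of $\out(G)$.

\begin{lemma}
\label{lem:characteristic}
The subgroup $N$ is characteristic in $G$.
\end{lemma}

\begin{proof}
Let $\psi\in\aut(G)$, and let $\theta\colon G\rightarrow H$ be $\psi$ followed by the projection onto $G/N=H$. As $\psi$ is arbitrary, it suffices to show that $\theta(N)=1$. By (F1), $H$ has no element of order two, so $\theta(W)=1$. Thus $\theta(Q)$ and $\theta(H)$ are commuting normal subgroups which generate $H$.

Suppose that $\theta(H)=1$. Then $K=Q\cap\ker\theta$ has infinite index in $Q$, and $\ker\theta=W\rtimes(K\times H)$. This group maps onto a direct sum of copies of $C_2$, one for each orbit of $K\times H$ on $X$. There are infinitely many such orbits in $X_\infty$. This is impossible, as $\ker\theta=\psi^{-1}(N)$ is finitely generated.

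So one of $\theta(a)$, $\theta(b)$ is a non-trivial element of finite order. By (F1), its centraliser is a conjugate of a factor of $H$, and contains no non-trivial normal subgroup of $H$. Hence $\theta(Q)=1$, as required.
\end{proof}

\p{The tree}
Join $w$ to $wx$ by a single edge, for all $w\in W$ and $x\in X$. This gives a tree, and we let $T$ be the tree obtained by subdividing each edge at its midpoint. The group $G$ acts on $T$, with $W$ acting by left multiplication and $P$ by conjugation. The vertex $1$ has stabiliser $P$ in $G$, and stabiliser $Q$ in $N$. As $Q$ acts freely on $X$, the group $N$ acts freely on the edges of $T$. Therefore:
\begin{enumerate}
\item[(T1)] A non-trivial element of $N$ fixes at most one vertex. In particular, $Q$ fixes only the vertex $1$, and so the normaliser of $Q$ in $G$ is $P$.
\item[(T2)] The stabiliser in $N$ of a vertex $w\in W$ is $wQw^{-1}$, and that of the midpoint of $\{w,wx\}$ is $\{1,wxw^{-1}\}$.
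\end{enumerate}

\begin{lemma}
\label{lem:standard}
Every element of $\out(G)$ has a standard representative.
\end{lemma}

\begin{proof}
Let $\psi\in\aut(G)$, so $\psi(N)=N$ by Lemma~\ref{lem:characteristic}. For $x\in X$, the element $\psi(x)\in N$ has order two, so it fixes a vertex. This vertex is unique by (T1), and so is fixed by the centraliser of $\psi(x)$. Hence $\psi(p)$ is elliptic whenever $p\in P$ fixes a point of $X$.

Let $q\in Q$, and choose $h\in H$ with $h\cdot(1,0)=(q,0)$. Then $h$ fixes $(1,\infty)$, and $h^{-1}q$ fixes $(1,0)$. So $\psi(q)$ is the product of the commuting elliptic elements $\psi(h)$ and $\psi(h^{-1}q)$. These have a common fixed vertex: project a vertex fixed by one onto the fixed subtree of the other. Thus every element of $\psi(Q)$ is elliptic, and $\psi(Q)$ fixes a vertex by (F2).

As $|Q|\geq3$, this vertex is not a midpoint. After composing $\psi$ with an inner automorphism, we therefore have $\psi(Q)\leq Q$. By the same argument $\psi^{-1}(Q)$ fixes a vertex, and this vertex is $1$ because $\psi^{-1}(Q)\geq Q$. Hence $\psi(Q)=Q$, and taking normalisers gives $\psi(P)=P$.

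Finally, no $x\in X$ is conjugate into $Q$, so neither is $\psi(x)$. By (T2), the vertex fixed by $\psi(x)$ is a midpoint and $\psi(x)\in W$. The same holds for $\psi^{-1}$, so $\psi(W)=W$.
\end{proof}

\section{Describing $\out(G)$}
\label{sec:description}
In this section we show that $\out(G)\cong Q$. We begin by reducing a standard automorphism to a map $X\rightarrow X$.

\begin{lemma}
\label{lem:firstletter}
Let $\psi$ be standard, and for $x\in X$ let $f(x)$ be the first letter of the reduced word $\psi(x)$. Then
\begin{equation}
\label{eq:equivariant}
f(p\cdot x)=\psi(p)\cdot f(x)\qquad(p\in P,\ x\in X).
\end{equation}
If $f$ is injective then $\psi(x)=f(x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
We have $\psi(p\cdot x)=\psi(p)\psi(x)\psi(p)^{-1}$, and conjugation by $\psi(p)\in P$ acts on reduced words letter by letter. This proves \eqref{eq:equivariant}.

The word $\psi(x)$ is its own inverse, so its last letter is also $f(x)$. Suppose that $f$ is injective. If $x_1\cdots x_k$ is reduced, it follows that the concatenation $\psi(x_1)\cdots\psi(x_k)$ is reduced. Given $x\in X$, apply this to the reduced word for $\psi^{-1}(f(x))$. The concatenation is then the single letter $f(x)$, so $k=1$ and $\psi(x_1)=f(x)$. Hence $f(x_1)=f(x)$, and $x_1=x$.
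\end{proof}

\p{Twists}
For $d\in Q$, consider the permutation of $X$ which fixes $X_I$ pointwise and sends $(q,\infty)$ to $(qd^{-1},\infty)$. It commutes with the action of $P$. It therefore extends to an automorphism $\varphi_d$ of $G$ which fixes $P$ pointwise, and $\varphi_d\varphi_e=\varphi_{de}$.

\begin{theorem}
\label{thm:description}
The map $d\mapsto\varphi_d$ induces an isomorphism $Q\rightarrow\out(G)$.
\end{theorem}

\begin{proof}
Suppose that $\varphi_d$ is conjugation by $g\in G$. Then $g$ centralises $Q$, so $g\in P$ by (T1). It also centralises $H$, which has trivial centre, so $g\in Q$. As $g$ fixes $(1,0)\in X_I$, we get $g=1$, and so $d=1$. This proves injectivity.

For surjectivity, by Lemma~\ref{lem:standard} it suffices to consider a standard automorphism $\psi$. Composing $\psi$ with conjugation by an element of $P$ keeps it standard. So we may assume that the automorphism $\beta$ which it induces on $P/Q=H$ has the form in Lemma~\ref{lem:H}(1). Let $f$ be as in Lemma~\ref{lem:firstletter}.

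\emph{First we determine $\psi$ on $H$.} By \eqref{eq:equivariant}, $f$ maps each $Q$-orbit onto a $Q$-orbit, and the induced self-map $\sigma$ of $I\cup\{\infty\}$ satisfies $\sigma(h\cdot i)=\beta(h)\cdot\sigma(i)$. As $\infty$ is the only point fixed by $H$, we have $\sigma(\infty)=\infty$. Every point of $X_\infty$ has stabiliser $H$ in $P$, so \eqref{eq:equivariant} gives $\psi(H)\leq H$, that is, $\psi|_H=\beta$. Hence $f(X_I)$ is a single $H$-orbit. It contains a $Q$-orbit, so it is not a point of $X_\infty$. Thus $\sigma(I)=I$, and by Lemma~\ref{lem:H}(2) both $\sigma$ and $\psi|_H$ are identity maps.

\emph{Next we determine $\psi$ on $Q$.} We now have $f(1,0)=(c,0)$ for some $c\in Q$. Replace $\psi$ by $g\mapsto c^{-1}\psi(g)c$, and so $f$ by $x\mapsto c^{-1}\cdot f(x)$. Then $\psi$ still fixes $H$ pointwise, and $f$ fixes $(1,0)$. By \eqref{eq:equivariant} and the transitivity of $H$, the map $f$ fixes $X_I$ pointwise. So for all $q\in Q$,
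\[
(q,0)=f(q\cdot(1,0))=\psi(q)\cdot(1,0)=(\psi(q),0).
\]
Hence $\psi$ fixes $P$ pointwise.

\emph{Finally we determine $\psi$ on $X$.} Write $f(1,\infty)=(d^{-1},\infty)$. Then $f(q,\infty)=(qd^{-1},\infty)$ by \eqref{eq:equivariant}, so $f$ agrees with $\varphi_d$ on $X$. In particular $f$ is injective, and Lemma~\ref{lem:firstletter} gives $\psi=\varphi_d$.
\end{proof}

\section{Finitely presented groups with prescribed outer automorphism groups}
\label{sec:proof}
It remains to read off the finiteness properties of $G$ from the decomposition $G=N\rtimes H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|Q|=1$ take $G_Q=1$, and if $|Q|=2$ take $G_Q=\mathbb{Z}$. Otherwise let $G_Q$ be the group $G$ of Section~\ref{sec:construction}, so $\out(G_Q)\cong Q$ by Theorem~\ref{thm:description}. By \eqref{eq:N}, $N$ is finitely presented. So is $H$, and hence so is $G=N\rtimes H$.

Suppose that $Q$ is residually finite. Then $N$ and $H$ are residually finite by \eqref{eq:N} and (F3), and we finish with Mal'cev's argument for split extensions. Let $1\neq g\in G$. If $g\notin N$ then $g$ survives in a finite quotient of $H$. If $g\in N$ then $g$ lies outside a subgroup of some finite index $k$ in $N$. As $N$ is finitely generated, the intersection $M$ of all its subgroups of index $k$ is characteristic and of finite index in $N$. Then $MH$ is a finite-index subgroup of $G$ which does not contain $g$. Hence $G$ is residually finite.
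\end{proof}

\end{document}
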